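\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{A.\arabic{atheorem}}
\newtheorem{alemma}[atheorem]{Lemma}
\newenvironment{prf}[1][Proof]{\par\noindent\textbf{#1: }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Sharp stability margins for balanced truncation\\ of stochastic linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balanced truncation of a stochastic linear system is known to preserve mean-square asymptotic stability. We determine how much of the stability margin can be lost. For type II truncation, we bound the decay rate and the input-to-state gain of the reduced system in terms of those of the original system. The constants are given by a Blaschke product of the singular values and are optimal. For type I truncation, we prove a weaker bound and show that the loss can be exponentially larger.
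\end{abstract}

\section*{Introduction}

A reduced model that is to replace a stable plant in simulation or control design should itself be stable. For deterministic linear systems, balanced truncation \cite{Moore} has this property by a theorem of Pernebo and Silverman \cite{PS}. Stability alone says little, however, if the reduced model decays very slowly or can be destabilized by a tiny perturbation. This paper gives sharp limits for both effects.

We first recall the setting. Consider the It\^o system
\begin{equation}\label{eq:sys}
dx=Ax\,dt+\sum_{j=1}^kN_jx\,dw_j+Bu\,dt\;,\qquad y=Cx\;,
\end{equation}
with $A,N_j\in\mathbb{R}^{n\times n}$ and independent standard Wiener processes $w_j$. Its generalized Lyapunov operator and the adjoint are
\[
\cL(X)=A^TX+XA+\sum_jN_j^TXN_j\;,\qquad
\cL^*(X)=AX+XA^T+\sum_jN_jXN_j^T\;.
\]
We write $\sigma(\cdot)$ for the spectrum, regarded as a set, and $\cE$ for expectation. The \emph{decay rate}
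\[
\alpha=-\max\Big\{\Re\lambda\;\Big|\;\lambda\in\sigma\Big(A\otimes I+I\otimes A+\sum_jN_j\otimes N_j\Big)\Big\}
\]
is the supremum of all $a$ such that $\cE\|x(t)\|^2=O(e^{-at})$ for all solutions with $u=0$. Thus mean-square asymptotic stability means $\alpha>0$.

Following Benner, Damm and Rodriguez Cruz \cite{BDR}, we distinguish two kinds of Gramians $P,Q>0$. In both cases $\cL(Q)\le-C^TC$. \emph{Type I} requires $\cL^*(P)\le-BB^T$, see \cite{BD}, and \emph{type II} requires $\cL(P^{-1})\le-P^{-1}BB^TP^{-1}$, see \cite{DB}. In balanced coordinates we have $P=Q=\Sigma=\diag(\Sigma_1,\Sigma_2)$ with $\Sigma_1\in\mathbb{R}^{r\times r}$, $0<r<n$. In particular,
\begin{align}
\cL(\Sigma)\le0\;,\qquad\cL^*(\Sigma)&\le0&&\text{for type I,}\label{eq:I}\\
\cL(\Sigma)\le0\;,\qquad\cL(\Sigma^{-1})&\le0&&\text{for type II.}\label{eq:II}
\end{align}
Truncation keeps the leading $r\times r$ blocks $A_{11}$ and $N_{j,11}$. We denote the state, the Lyapunov operator and the decay rate of the truncated system by $x_r$, $\cL_r$ and $\alpha_r$.

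The main result of \cite{BDR}, Theorem II.2, states that for type II the conditions $\alpha>0$ and $\sigma(\Sigma_1)\cap\sigma(\Sigma_2)=\emptyset$ imply $\alpha_r>0$. For type I, this implication is proved in \cite{BDRR}. The type II theorem has since been carried over to singular perturbation approximation \cite{Red} and to closed-loop stability in LQG balancing \cite{DR}. These results are qualitative. We are not aware of an a priori lower bound for $\alpha_r/\alpha$, even for deterministic systems.

Let $\sigma_1>\ldots>\sigma_\nu$ be the distinct singular values, of which the first $\ell$ are kept. For type II we show that
\[
\alpha_r\ge\alpha\,\tanh\Big(\frac1n\artanh\beta^2\Big)\ge\frac{\beta^2}{n}\,\alpha\;,
\qquad\text{where}\quad
\beta=\prod_{j=\ell+1}^\nu\frac{\sigma_\ell-\sigma_j}{\sigma_\ell+\sigma_j}\;.
\]
This is Theorem \ref{thm:rate}. Its hypotheses are exactly those of \cite[Theorem II.2]{BDR}, and no norm of $A$ or $N_j$ enters the bound. For every prescribed set of singular values, the constant in the first inequality is the best one that holds for all $n$, and the dependence on $n$ cannot be avoided. If stability is measured by the input-to-state gain, then the dimension drops out and the exact worst-case factor is $\beta^{-2}$ (Theorem \ref{thm:gain}). Type I is treated in Theorem \ref{thm:typeI}. The proofs do not use the qualitative theorems of \cite{BDR,BDRR}.

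Section \ref{sec:ex} contains the extremal examples. It also shows that singular perturbation approximation of type I need not preserve asymptotic stability.

\section{Type II balanced truncation}

Let $\Sigma=\diag(\Sigma_1,\Sigma_2)>0$. After an orthogonal transformation of each block, we may assume that $\Sigma$ is diagonal. No ordering of its entries is needed. We define
\begin{equation}\label{eq:beta}
b(\xi)=\prod_{\eta\in\sigma(\Sigma_2)}\frac{\xi-\eta}{\xi+\eta}\;,\qquad
\beta=\min_{\xi\in\sigma(\Sigma_1)}|b(\xi)|\;,\qquad
\delta=\frac{1-\beta^2}{1+\beta^2}\;.
\end{equation}
Each truncated value occurs once in the product, whatever its multiplicity. We have $|b(\xi)|<1$ for $\Re\xi>0$, and $\beta>0$ if and only if $\sigma(\Sigma_1)\cap\sigma(\Sigma_2)=\emptyset$.

With $E=[I_r\;\;0]^T\in\mathbb{R}^{n\times r}$, we further set
\begin{align*}
W&=\big(I+b(\Sigma)^2\big)\big(I-b(\Sigma)^2\big)^{-1}=\diag(W_1,I)\;,\\
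\Gamma&=2b(\Sigma)\big(I-b(\Sigma)^2\big)^{-1}=\diag(\Gamma_1,0)\;,\qquad
V=\begin{bmatrix}W&-E\Gamma_1\\-\Gamma_1E^T&W_1\end{bmatrix}.
\end{align*}
Since $W^2-\Gamma^2=I$ and $W_1\ge\delta^{-1}I$, we have
\begin{equation}\label{eq:gap}
\Gamma_1^2W_1^{-1}=W_1-W_1^{-1}\ge(1-\delta^2)W_1\;.
\end{equation}

The matrix $V$ couples the original and the truncated system. For $\Sigma_2=\sigma_\nu I$ it is, up to scaling and a change of coordinates, the matrix used in the proof of the error bound in \cite{BDR}. The function $b$ lets us treat all truncated values in one step.

\begin{lemma}\label{lem:joint}
Assume \eqref{eq:II}. Then $\cL(W)\le0$, $V>0$ and $\cL_e(V)\le0$, where $\cL_e$ is the Lyapunov operator with the coefficients $\diag(A,A_{11})$ and $\diag(N_j,N_{j,11})$. Neither $\alpha>0$ nor $\beta>0$ is required.
\end{lemma}

\begin{prf}
The rational functions $Z=(1+b)/(1-b)$ and $1/Z$ have positive real part for $\Re\xi>0$. They are odd, because $b(-\xi)=1/b(\xi)$. As $W\pm\Gamma=Z(\Sigma)^{\pm1}>0$, Lemma \ref{lem:calc}(a) gives $\cL(W\pm\Gamma)\le0$, and hence $\cL(W)\le0$.

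Now take two copies of the original system, driven by the same noise. Their joint Lyapunov operator maps $K\otimes X$ to $K\otimes\cL(X)$ for $K\in\mathbb{R}^{2\times2}$. It therefore maps the positive definite matrix
\[
\frac12\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\otimes(W+\Gamma)
+\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix}\otimes(W-\Gamma)
=\begin{bmatrix}W&-\Gamma\\-\Gamma&W\end{bmatrix}=\diag(V,I_{n-r})
\]
to a negative semidefinite one. For any partitioned system and any $X=\diag(X_1,X_2)\ge0$, the leading block of $\cL(X)$ is $\cL_r(X_1)+\sum_jN_{j,21}^TX_2N_{j,21}$, so that
\begin{equation}\label{eq:inherit}
\cL(X)\le0\quad\Longrightarrow\quad\cL_r(X_1)\le0\;.
\end{equation}
Applying this to the doubled system and $X=\diag(V,I_{n-r})$ proves the lemma.
\end{prf}

We will apply the lemma to the forced systems
\begin{equation}\label{eq:forced}
dx=(Ax+f)\,dt+\sum_jN_jx\,dw_j\;,\qquad
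dz=(A_{11}z+g)\,dt+\sum_jN_{j,11}z\,dw_j\;,
\end{equation}
where $f$ and $g$ are non-anticipating and locally square integrable. Let $v(x,z)\ge0$ be the quadratic form with matrix $V$. By It\^o's formula and Lemma \ref{lem:joint}, for almost all $t$,
\begin{equation}\label{eq:diss}
\frac{d}{dt}\,\cE\,v(x,z)\le2\,\cE\Big(f^T(Wx-E\Gamma_1z)+g^T(W_1z-\Gamma_1E^Tx)\Big)\;.
\end{equation}

\subsection{Preservation of the decay rate}

We can now state our main result.

\begin{theorem}\label{thm:rate}
Let $\alpha>0$, and let $\Sigma=\diag(\Sigma_1,\Sigma_2)>0$ satisfy \eqref{eq:II} and $\sigma(\Sigma_1)\cap\sigma(\Sigma_2)=\emptyset$. Then, with $\beta$ and $\delta$ from \eqref{eq:beta},
\begin{equation}\label{eq:rate}
\alpha_r\ge\frac{1-\delta^{1/n}}{1+\delta^{1/n}}\,\alpha\ge\frac{\beta^2}{n}\,\alpha\;.
\end{equation}
For any prescribed disjoint sets $\sigma(\Sigma_1)$ and $\sigma(\Sigma_2)$, the number $\delta$ is the smallest constant with which the first inequality holds for all $n$ and all such systems. This remains true if only deterministic systems are admitted.
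\end{theorem}

For the usual ordering, we have $\delta=\tanh\big(2\sum_{j>\ell}\artanh(\sigma_j/\sigma_\ell)\big)$. Since $\tanh$ is subadditive on $[0,\infty)$, the quantity known from the $H^\infty$ error bound also controls the decay rate.

\begin{cor}
Let an asymptotically mean-square stable system be reduced by type II balanced truncation, keeping the first $\ell$ of the singular values $\sigma_1>\ldots>\sigma_\nu$. Then $\alpha_r>0$, and either $\alpha_r\ge\alpha$ or
\[
\Big(\frac{\alpha-\alpha_r}{\alpha+\alpha_r}\Big)^n\le\delta\le\frac{2(\sigma_{\ell+1}+\ldots+\sigma_\nu)}{\sigma_\ell}\;.
\]
\end{cor}

A Lyapunov matrix that certifies a rate close to $\alpha$ may be arbitrarily ill-conditioned relative to $W$. The next lemma avoids its condition number and uses only that it has at most $n$ eigenvalues.

\begin{lemma}\label{lem:ric}
Let $W>0$ be any matrix with $\cL(W)\le0$. For $0<\rho<a<\alpha$, set $\tau=\frac{a-\rho}{a+\rho}$ and $\kappa=1-\tau^{2n}$. Then there exists $Y\ge0$ such that, with $\Psi=W+Y$,
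\begin{equation}\label{eq:ric}
\cL(Y)-\rho\Psi+\frac\rho\kappa\,\Psi W^{-1}\Psi\le0\;.
\end{equation}
\end{lemma}

\begin{prf}
By a state space transformation we may assume $W=I$. Theorem \ref{thm:ms} provides $X>0$ with $\cL(X)\le-aX$. Define
\[
\mathcal{I}=\bigcup_{\xi\in\sigma(X)}[\tau\xi,\xi/\tau]\;,\qquad
\psi(\xi)=\exp\Big(-\int_{\mathcal{I}}\frac{dt}{\xi+t}\Big)\;.
\]
If $[p_l,q_l]$ are the connected components of $\mathcal{I}$, then $\psi(\xi)=\prod_l\frac{\xi+p_l}{\xi+q_l}$. Thus $\psi$ is rational and $0<\psi<1$ on $[0,\infty)$. From $\int_{\mathcal{I}}dt/t\le2n\log(1/\tau)$ we get
\[
\kappa_0:=1-\psi(0)\le\kappa\;.
\]
At each $\xi\in\sigma(X)$ we have
\begin{equation}\label{eq:slope}
\frac{\xi\psi'(\xi)}{\psi(\xi)}\ge\int_{\tau\xi}^{\xi/\tau}\frac{\xi\,dt}{(\xi+t)^2}=\frac{1-\tau}{1+\tau}=\frac\rho a\;.
\end{equation}

For $\Im\xi>0$, the argument of $\psi(\xi)$ is $\int_{\mathcal{I}}\Im\xi\,|\xi+t|^{-2}dt\in(0,\pi)$. Hence $\psi$ maps the upper half plane into itself, and so does
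\[
\phi=\frac{\kappa_0}{1-\psi}-1\;.
\]
Moreover $\phi(0)=0$, and $\phi$ is finite and nonnegative on $[0,\infty)$. By Lemma \ref{lem:calc}(b), the matrix $Y=\phi(X)\ge0$ satisfies $\cL(Y)\le-aX\phi'(X)$. The left-hand side of \eqref{eq:ric} is therefore bounded above by the function
\[
-a\xi\phi'-\rho(1+\phi)+\frac{\rho}{\kappa_0}(1+\phi)^2
=\frac{\kappa_0}{(1-\psi)^2}\big(\rho\psi-a\xi\psi'\big)
\]
evaluated at $X$. By \eqref{eq:slope}, this function is nonpositive on $\sigma(X)$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm:rate}]
Let $0<\rho<\frac{1-\delta^{1/n}}{1+\delta^{1/n}}\alpha$, so that $\big(\frac{\alpha-\rho}{\alpha+\rho}\big)^n>\delta$. Choose $a\in(\rho,\alpha)$ so close to $\alpha$ that, in the notation of Lemma \ref{lem:ric}, $\tau^n>\delta$. Then
\[
\varepsilon:=\frac{1-\delta^2}{\kappa}-1>0\;.
\]
Take $Y$ and $\Psi$ from Lemma \ref{lem:ric}, applied to the matrix $W$ of Lemma \ref{lem:joint}. In \eqref{eq:forced} we use the feedback
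\[
g=\frac\rho2\,z\;,\qquad f=h-\frac\rho2\,x\;,\qquad\text{where}\quad h=\frac\rho\kappa\,EW_1^{-1}\Gamma_1z\;,
\]
with $x(0)=0$ and an arbitrary $z(0)=z_0\in\mathbb{R}^r$. Then $z(t)=e^{\rho t/2}x_r(t)$, where $x_r$ solves the unforced truncated system with $x_r(0)=z_0$.

When this feedback is inserted in \eqref{eq:diss}, the two terms $\pm\rho\,x^TE\Gamma_1z$ cancel. Hence
\[
\frac d{dt}\,\cE\big(v(x,z)+x^TYx\big)\le
\cE\Big(x^T\big(\cL(Y)-\rho\Psi\big)x+2h^T\Psi x-2h^TE\Gamma_1z+\rho z^TW_1z\Big)\;.
\]
We estimate
\[
2h^T\Psi x\le\frac\rho\kappa\,x^T\Psi W^{-1}\Psi x+\frac\kappa\rho\,h^TWh\;.
\]
By \eqref{eq:ric}, the terms containing $x$ then have a nonpositive sum. With the definition of $h$ and \eqref{eq:gap}, we obtain
\[
\frac d{dt}\,\cE\big(v(x,z)+x^TYx\big)
\le\rho\,\cE\Big(z^T\big(W_1-\kappa^{-1}\Gamma_1^2W_1^{-1}\big)z\Big)
\le-\rho\varepsilon\,\cE\big(z^TW_1z\big)\;.
\]
Since $v\ge0$ and $Y\ge0$, integration gives
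\[
\int_0^\infty e^{\rho t}\,\cE\big(x_r^TW_1x_r\big)\,dt\le\frac{z_0^TW_1z_0}{\rho\varepsilon}<\infty\;.
\]
Thus $\alpha_r>\rho$ by Theorem \ref{thm:ms}, which proves the first inequality in \eqref{eq:rate}. The second follows from the concavity of $\tanh$ on $[0,\infty)$, because
\[
\frac{1-\delta^{1/n}}{1+\delta^{1/n}}=\tanh\Big(\frac1n\artanh\beta^2\Big)\;.
\]
Optimality is proved in Section \ref{sec:sharp}.
\end{prf}

Without noise, a variant of this argument localizes every pole of the reduced system.

\begin{theorem}\label{thm:poles}
In the situation of Theorem \ref{thm:rate}, let all $N_j=0$, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $A$, with multiplicities. Then
\[
\prod_{l=1}^n\Big|\frac{\lambda_l-\mu}{\lambda_l+\bar\mu}\Big|\le\delta\qquad\text{for all }\mu\in\sigma(A_{11})\;.
\]
The constant is optimal for every $\Sigma$.
\end{theorem}

\begin{prf}
Let $A_{11}z=\mu z$ with $z\ne0$ and $\mu=-s+i\omega$. By Theorem \ref{thm:rate}, $s>0$. The product equals $|\det T|$ for $T=(A-\mu I)(A+\bar\mu I)^{-1}$, and $\kappa:=1-|\det T|^2$ is positive.

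For $h\in\mathbb{C}^n$ put $x=-(A+\bar\mu I)^{-1}h$ and $f=(i\omega I-A)x$. Then $f+sx=h$ and $f-sx=Th$. With $\|h\|_W^2=h^*Wh$, the inequality $\cL(W)\le0$ gives
\[
0\le4s\,\Re(x^*Wf)=\|h\|_W^2-\|Th\|_W^2\;.
\]
So $T$ is a contraction in this norm, and its smallest singular value is at least $|\det T|$. Hence $4s\,\Re(x^*Wf)\le\kappa\|h\|_W^2$. As $(i\omega I-A_{11})z=sz$, Lemma \ref{lem:joint} yields
\[
0\le\Re\begin{bmatrix}x\\z\end{bmatrix}^*V\begin{bmatrix}f\\sz\end{bmatrix}
\le\frac{\kappa}{4s}\|h\|_W^2-\Re(h^*E\Gamma_1z)+s\,z^*W_1z\;.
\]
For $h=\frac{2s}\kappa EW_1^{-1}\Gamma_1z$, the right-hand side is $s\,z^*(W_1-\kappa^{-1}\Gamma_1^2W_1^{-1})z$. By \eqref{eq:gap}, this forces $\kappa\ge1-\delta^2$. For optimality, see Section \ref{sec:sharp}.
\end{prf}

Thus each reduced pole lies within pseudo-hyperbolic distance $\delta^{1/n}$ of an original pole. This resembles the hyperbolic spectral variation bounds of Szehr and M\"uller-Hermes \cite{SM}. Those bounds involve the norm of the difference of two matrices, whereas here only the singular values enter.

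\subsection{Gain estimate}

Let $L^2_w$ be the Hilbert space of non-anticipating square integrable processes with $\langle f,g\rangle=\cE\int_0^\infty f^Tg\,dt$. If $\alpha>0$ and $\alpha_r>0$, then the systems \eqref{eq:forced} with zero initial states define bounded operators $\bG:f\mapsto x$ and $\bG_r:g\mapsto z$ on $L^2_w$, see \cite{HP}. Their norms are the input-to-state gains in balanced coordinates. In the deterministic case, $\|\bG\|=\max_{\omega\in\mathbb{R}}\|(i\omega I-A)^{-1}\|$ is the reciprocal of the complex stability radius of $A$. We write $\bG_{11}=E^T\bG E$.

\begin{theorem}\label{thm:gain}
Under the assumptions of Theorem \ref{thm:rate},
\[
\beta^2\|\bG_{11}\|\le\|\bG_r\|\le\beta^{-2}\|\bG_{11}\|\le\beta^{-2}\|\bG\|\;.
\]
For every fixed $\Sigma$, the supremum of $\|\bG_r\|/\|\bG\|$ over all such systems equals $\beta^{-2}$.
\end{theorem}

\begin{prf}
Let $\gamma>\|\bG_{11}\|$. For $\mathbb{R}^r$-valued $f,g\in L^2_w$, set $x_1=\gamma^{-1}\bG_{11}f$ and $z=\gamma^{-1}\bG_rg$. We integrate \eqref{eq:diss} with the inputs $Ef$ and $g$, and divide by $2\gamma$. This gives
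\begin{equation}\label{eq:iqc}
0\le\langle f,W_1x_1-\Gamma_1z\rangle+\langle g,W_1z-\Gamma_1x_1\rangle\;.
\end{equation}
Since $\|x_1\|\le\|f\|$, we have $2\langle x_1,W_1f-\Gamma_1g\rangle\le\|f\|^2+\|W_1f-\Gamma_1g\|^2$. Consequently
\[
0\le\langle f,(I+W_1^2)f\rangle-2\langle f,\Gamma_1(W_1g+z)\rangle+\|\Gamma_1g\|^2+2\langle g,W_1z\rangle\;.
\]
The process $z$ does not depend on $f$, so we may choose $f=(I+W_1^2)^{-1}\Gamma_1(W_1g+z)$. Put
\[
K=\Gamma_1^2(I+W_1^2)^{-1}=2b(\Sigma_1)^2\big(I+b(\Sigma_1)^4\big)^{-1}\;.
\]
From $W_1^2-\Gamma_1^2=I$ we get $W_1(I-K)=(I-K^2)^{1/2}$, and the inequality becomes
\begin{equation}\label{eq:K}
0\le\langle g,Kg\rangle-\langle z,Kz\rangle+2\langle g,(I-K^2)^{1/2}z\rangle\;.
\end{equation}
Every diagonal entry $d$ of $K$ satisfies $\frac{2\beta^2}{1+\beta^4}\le d<1$. Hence the matrix
\[
\begin{bmatrix}\beta^{-2}-d&-\sqrt{1-d^2}\\-\sqrt{1-d^2}&d-\beta^2\end{bmatrix}
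\]
has a positive upper left entry and determinant $d(\beta^2+\beta^{-2})-2\ge0$. It is therefore positive semidefinite, so that the right-hand side of \eqref{eq:K} is at most $\beta^{-2}\|g\|^2-\beta^2\|z\|^2$. This means $\|\bG_r\|\le\beta^{-2}\gamma$, and the upper bound follows.

Inequality \eqref{eq:iqc} is symmetric in the pairs $(f,x_1)$ and $(g,z)$. Exchanging them gives the lower bound. Optimality is again proved in Section \ref{sec:sharp}.
\end{prf}

\begin{remark}\label{rem:spa}\rm
Singular perturbation approximation \cite{RB,Red} uses the reduced coefficients
\begin{equation}\label{eq:spa}
\bar A=E^TAS\;,\qquad\bar N_j=E^TN_jS\;,\qquad\text{where}\quad S=\begin{bmatrix}I\\-A_{22}^{-1}A_{21}\end{bmatrix}.
\end{equation}
Under the assumptions of Theorem \ref{thm:rate}, $A_{22}$ is nonsingular, as the same theorem with the blocks exchanged shows. We have $AS=E\bar A$. For $X=\diag(X_1,X_2)\ge0$, this gives $S^T\cL(X)S\ge\bar A^TX_1+X_1\bar A+\sum_j\bar N_j^TX_1\bar N_j$. Thus \eqref{eq:inherit} and Lemma \ref{lem:joint} hold for \eqref{eq:spa}. No other property of the reduced system has been used, so the inequalities of Theorems \ref{thm:rate}, \ref{thm:poles} and \ref{thm:gain} also hold for type II singular perturbation approximation.
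\end{remark}

\section{Type I balanced truncation}

Under \eqref{eq:I}, Lemma \ref{lem:joint} does not apply to the stochastic system itself. It does apply to the deterministic equation for the mixed second moments of $x$ and $x_r$. The role of $\beta$ is then taken by
\[
\hat\beta=\prod_{\eta\in\sigma(\Sigma_2\otimes\Sigma_1^{-1})}\frac{|1-\eta|}{1+\eta}\;,
\]
where $\eta$ runs through the distinct ratios of a truncated and a retained singular value.

\begin{theorem}\label{thm:typeI}
Let $\alpha>0$, and let $\Sigma=\diag(\Sigma_1,\Sigma_2)>0$ satisfy \eqref{eq:I} and $\sigma(\Sigma_1)\cap\sigma(\Sigma_2)=\emptyset$. Then
\[
\alpha_r\ge\frac{\hat\beta^2}{2nr^2}\,\alpha\;.
\]
\end{theorem}

\begin{prf}
By \eqref{eq:inherit} and its transposed version, $\cL_r(\Sigma_1)\le0$ and $\cL_r^*(\Sigma_1)\le0$. In particular, $\cE\|x_r(t)\|^2$ is bounded for the unforced system, and $\alpha_r\ge0$. Let
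\[
M=A\otimes I_r+I_n\otimes A_{11}+\sum_jN_j\otimes N_{j,11}\;,\qquad\Delta=\Sigma\otimes\Sigma_1^{-1}\;.
\]
Unforced solutions satisfy $\cE\big(x(t)\otimes x_r(t)\big)=e^{tM}\big(x(0)\otimes x_r(0)\big)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:specM}
\Re\lambda\le-\alpha/2\qquad\text{for all }\lambda\in\sigma(M)\;.
\end{equation}

With $R_j=\Sigma^{1/2}N_j\otimes\Sigma_1^{-1/2}-\Sigma^{1/2}\otimes\Sigma_1^{1/2}N_{j,11}^T\Sigma_1^{-1}$, expansion of the products shows
\[
M^T\Delta+\Delta M=\cL(\Sigma)\otimes\Sigma_1^{-1}+\Sigma\otimes\Sigma_1^{-1}\cL_r^*(\Sigma_1)\Sigma_1^{-1}-\sum_jR_j^TR_j\le0\;.
\]
The conditions \eqref{eq:I} are invariant under transposition of $A$ and all $N_j$. Hence also $M\Delta+\Delta M^T\le0$. Adding the two inequalities and using Lyapunov's theorem with $\Delta>0$, we get $M+M^T\le0$.

The deterministic system with matrix $M$ thus satisfies \eqref{eq:II} with $\Delta=\diag(\Sigma_1\otimes\Sigma_1^{-1},\Sigma_2\otimes\Sigma_1^{-1})$ in place of $\Sigma$. Let $b$, $E$ and $V$ now refer to this system and this partition. The leading block $M_{11}$ is the Kronecker form of $\cL_r^*$. The vector $e=\operatorname{vec}I_r$ is an eigenvector of $\Sigma_1\otimes\Sigma_1^{-1}$ for the eigenvalue $1$, and $|b(1)|=\hat\beta$. From the definition of $V$ we find
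\[
V\begin{bmatrix}Ee\\b(1)e\end{bmatrix}=\begin{bmatrix}Ee\\-b(1)e\end{bmatrix}.
\]
For $p>0$, put $x=(pI-M)^{-1}Ee$ and $z=b(1)(pI-M_{11})^{-1}e$. Lemma \ref{lem:joint} gives
\[
0\le\begin{bmatrix}x\\z\end{bmatrix}^TV\begin{bmatrix}(pI-M)x\\(pI-M_{11})z\end{bmatrix}
=e^TE^T(pI-M)^{-1}Ee-\hat\beta^2\,e^T(pI-M_{11})^{-1}e\;.
\]

It remains to estimate these two terms. The symmetric part of $(pI-M)^{-1}$ is positive semidefinite, and $\|e\|^2=r$. By \eqref{eq:specM},
\[
e^TE^T(pI-M)^{-1}Ee\le r\,\tr(pI-M)^{-1}\le\frac{2nr^2}{\alpha}\;.
\]
By Theorem \ref{thm:ms}, there is $U\ge0$ with $\tr U=1$ and $\cL_r^*(U)=-\alpha_rU$. As $U\le I$ and $e^{t\cL_r^*}$ preserves the semidefinite order,
\[
e^T(pI-M_{11})^{-1}e=\int_0^\infty e^{-pt}\tr\big(e^{t\cL_r^*}(I)\big)\,dt\ge\frac1{p+\alpha_r}\;.
\]
Therefore $p+\alpha_r\ge\hat\beta^2\alpha/(2nr^2)$, and we let $p\to0$.
\end{prf}

\section{Examples}\label{sec:ex}

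The first two examples use the Cauchy structure of deterministic balanced realizations, see \cite{Ober}. Let $\xi,\eta_1,\ldots,\eta_q$ be distinct positive numbers. Set $\lambda_0=\xi$, $\lambda_l=-\eta_l$ for $l\ge1$, and $c_l=\operatorname{sign}\lambda_l$. We define
\[
\Lambda=\diag(\xi,\eta_1,\ldots,\eta_q)\;,\qquad
F=\Big[\frac{-c_l}{\lambda_i+\lambda_l}\Big]_{i,l=0}^q=\begin{bmatrix}-\frac1{2\xi}&F_{01}\\F_{10}&F_{11}\end{bmatrix}.
\]
Here $F_{11}=-[1/(\eta_i+\eta_l)]$ is negative definite. Writing $\one$ for a vector of ones, we have
\begin{equation}\label{eq:F}
F\Lambda+\Lambda F^T=-\one\one^T\;,\qquad F^T\Lambda+\Lambda F=-cc^T\;.
\end{equation}
By Cauchy's determinant formula,
\begin{equation}\label{eq:schur}
-\frac1{2\xi}-F_{01}F_{11}^{-1}F_{10}=\frac{\det F}{\det F_{11}}=-\frac1{2\xi}\prod_{l=1}^q\Big(\frac{\xi+\eta_l}{\xi-\eta_l}\Big)^2\;.
\end{equation}

\subsection{The type II bounds are sharp}\label{sec:sharp}

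Let disjoint sets $\sigma(\Sigma_1)$ and $\sigma(\Sigma_2)=\{\eta_1,\ldots,\eta_q\}$ be given, and let $\xi\in\sigma(\Sigma_1)$ satisfy $|b(\xi)|=\beta$. Scaling $\Sigma$, we may assume $\xi=1/2$. Then the number in \eqref{eq:schur} is $-\beta^{-2}$.

For odd $m$, let $J\in\mathbb{R}^{m\times m}$ be skew-symmetric with all entries above the diagonal equal to $1$. We take $N_j=0$ and
\[
A=\begin{bmatrix}J&0\\0&0\end{bmatrix}+DFD^T\;,\qquad
D=\begin{bmatrix}\beta\one&0\\0&\varepsilon^{-1}I_q\end{bmatrix}\in\mathbb{R}^{(m+q)\times(1+q)}\;,
\]
with $\Sigma_1=\xi I_m$ and $\Sigma_2=\diag(\eta_1,\ldots,\eta_q)$. Since $\Sigma D=D\Lambda$, the inequalities \eqref{eq:II} follow from \eqref{eq:F}. Further prescribed singular values or multiplicities are realized by appending decoupled states $\dot x_i=-\varepsilon^{-2}x_i$. They do not affect the limits below, so we omit them from the notation.

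The Schur complement of $A_{22}$ in $A$ is $A_0=J-\one\one^T$. This matrix is triangular with all diagonal entries equal to $-1$. As $\varepsilon\to0$,
\[
A^{-1}\to\diag(A_0^{-1},0)\;,\qquad\varepsilon^2A\to\diag(0,F_{11})\;.
\]
Thus $m$ eigenvalues of $A$ tend to $-1$, and the real parts of the others tend to $-\infty$. In particular, $\alpha\to2$.

The truncated matrix is $A_{11}=J-\beta^2\one\one^T$. The determinant $\det(sI-J+t\one\one^T)$ is affine in $t$ and equals $(s\pm1)^m$ for $t=\pm1$. Hence
\[
\det(sI-A_{11})=\frac{1+\beta^2}2(s+1)^m+\frac{1-\beta^2}2(s-1)^m\;.
\]
As $m$ is odd, $\mu=-\frac{1-\delta^{1/m}}{1+\delta^{1/m}}$ is a root. Therefore
\begin{equation}\label{eq:lower}
\lim_{\varepsilon\to0}\frac{\alpha_r}{\alpha}\le\frac{1-\delta^{1/m}}{1+\delta^{1/m}}\;.
\end{equation}
If the first inequality in \eqref{eq:rate} holds with a constant $\delta'$ in place of $\delta$, then $\delta'\ge\delta^{n/m}$. Letting $m\to\infty$ with $n-m$ fixed gives $\delta'\ge\delta$. This completes the proof of Theorem \ref{thm:rate}. If there are only two distinct singular values, then $m=n-1$ in \eqref{eq:lower}.

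Now take $m=1$, which is possible for every prescribed $\Sigma$. Then $\mu=-\beta^2$, and the product in Theorem \ref{thm:poles} tends to $\delta$. Moreover, $\|\bG_r\|=\beta^{-2}$. The Schur complement of the lower right block of $i\omega I-A$ is
\[
i\omega+\beta^2-\beta^2F_{01}(i\omega\varepsilon^2I-F_{11})^{-1}F_{10}=1+i\omega+O(\varepsilon^2|\omega|)\;,
\]
uniformly in $\omega\in\mathbb{R}$. By block inversion, $(i\omega I-A)^{-1}$ converges uniformly to $\diag\big((1+i\omega)^{-1},0\big)$, so that $\|\bG\|\to1$. This proves the optimality claims in Theorems \ref{thm:poles} and \ref{thm:gain}.

\subsection{Type I can lose much more than type II}\label{sec:loss}

We show that the dependence of $\hat\beta$ on all retained singular values is necessary. This time we keep $\eta_1,\ldots,\eta_q$ and truncate the single value $\xi$, that is, the coordinate with index $0$. Thus $n=q+1$, and the number in \eqref{eq:schur} is $-1/(2\xi\hat\beta^2)$.

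Let $e_0$ be the unit vector of this coordinate, $D=\diag(\varepsilon,I_q)$ and $a>0$. With one noise term, we set
\[
\Sigma=\Lambda\;,\qquad A=DFD-a\,e_0e_0^T\;,\qquad N=\theta^{-1/2}D\one c^TD\;,\qquad\theta=\xi\varepsilon^2+\sum_l\eta_l\;.
\]
By \eqref{eq:F}, we have $\cL(\Sigma)=\cL^*(\Sigma)=-2a\xi\,e_0e_0^T$, so \eqref{eq:I} holds.

Fix $a$. For small $\varepsilon$, the matrix $A$ is close to $\diag(-a,F_{11})$, so $A+\frac{\rho_0}2I$ is stable for some fixed $\rho_0>0$. The noise part of $\cL^*$ has rank one. Hence, for real $\rho<\rho_0$, the number $-\rho$ is an eigenvalue of $\cL^*$ if and only if
\begin{equation}\label{eq:char}
\int_0^\infty e^{\rho t}h_\varepsilon(t)^2\,dt=\theta\;,\qquad\text{where}\quad h_\varepsilon(t)=c^TDe^{tA}D\one\;.
\end{equation}
For the truncated system, the same equation holds with $h_0$ in place of $h_\varepsilon$ and with unchanged $\theta$. The equation $A\Sigma+\Sigma A^T=-D\one\one^TD-2a\xi e_0e_0^T$ and its retained block give
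\[
\theta-\int_0^\infty h_\varepsilon^2\,dt=2a\xi\int_0^\infty\big(c^TDe^{tA}e_0\big)^2dt\;,\qquad
\theta-\int_0^\infty h_0^2\,dt=\xi\varepsilon^2\;.
\]
Both differences are positive and tend to zero with $\varepsilon$. The left-hand side of \eqref{eq:char} is strictly increasing in $\rho$, and its derivative tends to $\int_0^\infty t\,h_0^2\,dt>0$ as $(\rho,\varepsilon)\to0$. Each of the two equations therefore has a unique root, which is positive and tends to zero. By the last part of Theorem \ref{thm:ms}, these roots are $\alpha$ and $\alpha_r$. Their ratio is asymptotic to that of the two differences. Parseval's identity now gives
\[
\lim_{\varepsilon\to0}\frac\alpha{\alpha_r}=\frac1\pi\int_{\mathbb{R}}\frac{a\,|H(i\omega)|^2}{a^2+\omega^2}\,d\omega\;,\qquad
H(s)=1-\one^T(sI-F_{11})^{-1}F_{10}\;.
\]
As $a\to0$, this tends to $H(0)^2$. We have $H(0)=c^Tp$ for the column vector $p=(1,-F_{11}^{-1}F_{10})$. By \eqref{eq:F} and \eqref{eq:schur}, $H(0)^2=-2p^T\Lambda Fp=\hat\beta^{-2}$. Thus
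\[
\lim_{a\to0}\lim_{\varepsilon\to0}\frac{\alpha_r}\alpha=\hat\beta^2\;.
\]

So Theorem \ref{thm:typeI} is sharp up to the factor $2nr^2$ when one singular value is truncated. For instance, let $\xi=1$ and $\eta_l\in[2,3]$. Then $\hat\beta^2\le4^{1-n}$, whereas type II truncation with the same singular values always gives $\alpha_r/\alpha\ge1/(9n)$.

\subsection{Type I singular perturbation approximation can lose stability}\label{sec:spa}

The reduced system \eqref{eq:spa} with type I Gramians was introduced in \cite{RB}. To our knowledge, it has remained open whether it is always asymptotically mean-square stable. The answer is negative. For
\[
A=\frac1{10}\begin{bmatrix}-3&-2\\1&-1\end{bmatrix},\qquad
N=\frac14\begin{bmatrix}3&1\\0&0\end{bmatrix},\qquad
\Sigma=\begin{bmatrix}2&0\\0&1\end{bmatrix}
\]
we compute
\[
\cL(\Sigma)=-\frac3{40}\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\le0\;,\qquad
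\cL^*(\Sigma)=-\frac1{80}\begin{bmatrix}1&0\\0&16\end{bmatrix}<0\;.
\]
Hence $\alpha>0$, and $\Sigma$ solves both type I equations for suitable $B$ and $C$. But \eqref{eq:spa} with $r=1$ gives $\bar A=-\frac12$ and $\bar N=1$. Since $2\bar A+\bar N^2=0$, the second moment of the unforced reduced state is constant.

\section{Conclusions}

The singular values that bound the approximation error of type II balanced truncation also bound its loss of stability margin. The table summarizes the results for both types.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||c|c}
Type&I&II\\\hline\hline
Stability of the truncation&\cite{BDRR}&\cite{BDR}\\\hline
Lower bound for $\alpha_r/\alpha$&$\hat\beta^2/(2nr^2)$, Thm.\ \ref{thm:typeI}&$\tanh(\frac1n\artanh\beta^2)$, Thm.\ \ref{thm:rate}\\\hline
Supremum of $\|\bG_r\|/\|\bG\|$&not determined&$\beta^{-2}$, Thm.\ \ref{thm:gain}\\\hline
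Singular perturbation approximation&$\alpha_r=0$ possible, Sec.\ \ref{sec:spa}&same bounds, Rem.\ \ref{rem:spa}
\end{tabular}
\end{center}
The constants in Theorems \ref{thm:poles} and \ref{thm:gain} are exact for each $\Sigma$. The constant in Theorem \ref{thm:rate} is optimal over all dimensions. For a single fixed $n$, we have only enclosed the worst ratio between \eqref{eq:rate} and \eqref{eq:lower}. For type I, we do not know the best dimensional factor, nor whether $\hat\beta$ can be improved when both $\Sigma_1$ and $\Sigma_2$ have several distinct entries.

\appendix

\section*{Mean-square decay rates}

The following facts are standard, see \cite{Khas} and \cite[Chapters 1 and 3]{Damm}. The equivalences are the usual stability criteria, applied to $A+\frac a2I$.

\begin{atheorem}\label{thm:ms}
For $a\in\mathbb{R}$ and system \eqref{eq:sys} with $u=0$, the following are equivalent.
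\begin{itemize}
\item[(i)] $a<\alpha$.
\item[(ii)] There exists $X>0$ with $\cL(X)<-aX$.
\item[(iii)] There exists $X>0$ with $\cL^*(X)<-aX$.
\item[(iv)] $\int_0^\infty e^{at}\,\cE\|x(t)\|^2dt<\infty$ for every $x(0)\in\mathbb{R}^n$.
\end{itemize}
Moreover, without any stability assumption, $e^{t\cL^*}$ preserves positive semidefiniteness for $t\ge0$, and there is a nonzero $U\ge0$ with $\cL^*(U)=-\alpha U$.
\end{atheorem}

\section*{Functions of Lyapunov matrices}

We need two classical partial fraction expansions for rational functions with real coefficients.
\begin{itemize}
\item[(F)] If $Z$ is odd and has positive real part in the open right half plane, then $Z$ is a finite nonnegative combination of $\xi$, $1/\xi$ and functions $\xi/(\xi^2+t)$ with $t>0$. This is Foster's reactance theorem \cite{Foster}.
\item[(P)] If $\phi$ maps the open upper half plane into itself, has no pole in $[0,\infty)$ and vanishes at $0$, then $\phi$ is a finite nonnegative combination of $\xi$ and functions $\xi/(\xi+t)$ with $t>0$. This is the rational case of the representation of Pick functions \cite[Chapter II]{Don}.
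\end{itemize}
The next lemma combines them with the variational property of the parallel sum of Anderson and Duffin \cite{AD}, in the manner of the theory of operator means \cite{KA}.

\begin{alemma}\label{lem:calc}
(a) If $\Sigma>0$ satisfies \eqref{eq:II} and $Z$ is as in (F), then $\cL(Z(\Sigma))\le0$.

(b) If $\cL(I)\le0$, $X>0$, $\cL(X)\le-aX$ and $\phi$ is as in (P), then $\cL(\phi(X))\le-aX\phi'(X)$.
\end{alemma}

\begin{prf}
For $X_1,X_2>0$ let $H=(X_1^{-1}+X_2^{-1})^{-1}$ and $U_i=X_i^{-1}H$. Then $U_1+U_2=I$ and $U_i^TX_i=H$, so that
\[
U_1^TX_1AU_1+U_2^TX_2AU_2=HA\;.
\]
The minimum of $p_1^TX_1p_1+p_2^TX_2p_2$ subject to $p_1+p_2=p$ is $p^THp$. Taking $p_i=N_jU_ix$, we get $N_j^THN_j\le\sum_iU_i^TN_j^TX_iN_jU_i$. Together, these relations give
\begin{equation}\label{eq:par}
\cL(H)\le U_1^T\cL(X_1)U_1+U_2^T\cL(X_2)U_2\;.
\end{equation}

By linearity, it suffices to prove (a) and (b) for the functions listed in (F) and (P). For $\xi$ and $1/\xi$ the claims are the hypotheses. For (a), apply \eqref{eq:par} with $X_1=\Sigma^{-1}$ and $X_2=\Sigma/t$, which gives $H=\Sigma(\Sigma^2+tI)^{-1}$. For (b), take $X_1=X/t$ and $X_2=I$. Then $H=X(X+tI)^{-1}$ and $U_1=t(X+tI)^{-1}$, and \eqref{eq:par} yields $\cL(H)\le-a\,tX(X+tI)^{-2}$, as required.
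\end{prf}

\end{document}
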